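\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\newenvironment{proof}{\vspace{1ex}\noindent{\bf Proof.}}{\hspace*{\fill}$\blacksquare$\vspace{1ex}}
\newenvironment{proofof}[1]{\vspace{1ex}\noindent{\bf Proof of #1.}}{\hspace*{\fill}$\blacksquare$\vspace{1ex}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Hyp}{\mathbb H}
\newcommand{\D}{\mathbb D}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Zcal}{\mathcal Z}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\arcsinh}{arcsinh}

\title{A short proof that the threshold for Voronoi percolation\\ in the hyperbolic plane tends to $1/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hansen and M\"uller proved that the critical probability of Poisson--Voronoi percolation in the hyperbolic plane converges to $1/2$ at high intensity, as Benjamini and Schramm had conjectured. We give a short proof. An equal-area chart realises all the hyperbolic models and the Euclidean one on the same coloured point set, after which they can be compared by compactness.
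\end{abstract}

\section{Introduction and statement of result}

Take a Poisson point process of constant intensity $\lambda>0$ on the hyperbolic plane $\Hyp^2$, and let each of its points independently be black with probability $p$ and white otherwise. The Voronoi cell of a Poisson point $z$ consists of all locations for which $z$ is a nearest Poisson point, and it receives the colour of $z$. Black cells that touch belong to the same \emph{cluster}. We are interested in the \emph{critical probability}
\[
p_c(\lambda):=\inf\{p:\text{an infinite black cluster exists with positive probability}\}.
\]
Benjamini and Schramm~\cite{BS01} proved that $p_c(\lambda)<1/2$ for every $\lambda$, and conjectured the following statement, which was established by Hansen and M\"uller~\cite{HM}.

\begin{theorem}\label{thm:main}
We have $p_c(\lambda)\to 1/2$ as $\lambda\to\infty$.
\end{theorem}

We know of two earlier proofs. Both rest, as ours does, on the sharpness of the phase transition in Euclidean Voronoi percolation, which in the plane is due to Bollob\'as and Riordan~\cite{BR}.

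Hansen and M\"uller show that the hyperbolic and Euclidean metrics on the Poincar\'e disk give the same adjacencies between cells. They then transfer crossings of small rectangles through a monotone coupling with a Euclidean process that has a different value of $p$, glue these crossings into circuits, and finish with a dependent percolation model on a triangulation of $\Hyp^2$. B\"uhler, Dembin, Radhakrishnan and Severo~\cite{BDRS} prove a much more general theorem, which covers a large class of manifolds and also the uniqueness threshold. They construct a coupling under which the two Voronoi graphs agree on a small ball with high probability, and compare a renormalised model on an $\varepsilon$-net with Bernoulli percolation.

The proof below never compares adjacencies of cells, and it needs no comparison of intensities, no gluing of crossings and no auxiliary percolation model.

\vspace{1ex}

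{\bf Sketch of the main ideas used in the proof.}
We fix one coloured Poisson process of intensity one on $\R^2$ and let only the metric depend on $\lambda$. The metrics converge to the Euclidean one as $\lambda\to\infty$. Since being black is a closed condition, a limit of black crossings of an annulus is a Euclidean black crossing. By Fatou's lemma, the hyperbolic crossing probability is therefore asymptotically at most the Euclidean one, which is exponentially small in the radius when $p<1/2$. This one-sided bound is all we need. Indeed, by following a long black path from one last exit of a disk to the next, we find many crossed annuli that are far apart, and a union bound rules this out.

Several of these ideas have earlier sources. The plan of importing a finite-size estimate from the Euclidean plane is that of~\cite{HM}, and annuli on the scale $\lambda^{-1/2}$ are used for it in~\cite{BDRS}; for the analogous principle on transitive graphs, see~\cite[Section 1.2]{DT}. That high intensity amounts to small curvature was pointed out in~\cite{BS01}, and changing the metric under a fixed point process is the theme of~\cite{BS98}. Our chart is the hyperbolic version of Lambert's equal-area projection. The correlation argument in Lemma~\ref{lem:euclid} appears in~\cite[Section 4]{DRT}, and the final count is of a classical type going back to Hammersley~\cite{Ham}. The simplification comes from replacing the couplings by the compactness argument of Lemma~\ref{lem:limit}, and from doing the count directly in the continuum.

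\section{Notation and preliminaries}

\subsection{An equal-area chart for the hyperbolic plane}

We write $\norm{\cdot}$ for the Euclidean norm and $o$ for the origin. In the Poincar\'e model, $\Hyp^2$ is the open unit disk $\D$ with distance
\[
\dist_{\Hyp^2}(a,b)=2\arcsinh\frac{\norm{a-b}}{\sqrt{(1-\norm{a}^2)(1-\norm{b}^2)}},
\]
and the disk $\{\norm{a}\le t\}$ has hyperbolic area $4\pi t^2/(1-t^2)$. For $0<\lambda<\infty$, consider the homeomorphism
\[
\Phi_\lambda:\R^2\to\D,\qquad \Phi_\lambda(u):=\frac{u}{\sqrt{4\lambda+\norm{u}^2}}.
\]
It commutes with rotations about $o$, and it maps $\{\norm{u}\le s\}$ onto a disk of hyperbolic area $\pi s^2/\lambda$. Hence it carries Lebesgue measure to $\lambda$ times hyperbolic area.

We define metrics on $\R^2$ by $d_\infty(u,v):=\norm{u-v}$ and
\begin{align*}
d_\lambda(u,v)&:=\sqrt\lambda\,\dist_{\Hyp^2}\bigl(\Phi_\lambda(u),\Phi_\lambda(v)\bigr)\\
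&\phantom{:}=2\sqrt\lambda\,\arcsinh\frac{\bigl\|\,u\sqrt{1+\norm{v}^2/(4\lambda)}-v\sqrt{1+\norm{u}^2/(4\lambda)}\,\bigr\|}{2\sqrt\lambda},
\end{align*}
and let $B_\lambda(x,s)$ be the closed $d_\lambda$-disk with centre $x$ and radius $s$. We will use three facts. The first two can be read off from the formula above, and the third holds because a hyperbolic circle of radius $t$ has length $2\pi\sinh t$.
\begin{itemize}
\item[{\bf (a)}] As $\lambda\to\infty$, we have $d_\lambda\to d_\infty$ uniformly on bounded sets.
\item[{\bf (b)}] $B_\lambda(o,s)$ is the Euclidean disk about $o$ of radius $2\sqrt\lambda\sinh\bigl(s/(2\sqrt\lambda)\bigr)$. This radius is at least $s$, and tends to $s$ as $\lambda\to\infty$.
\item[{\bf (c)}] Every $d_\lambda$-circle of radius $s$ has $d_\lambda$-length $2\pi\sqrt\lambda\sinh(s/\sqrt\lambda)$, which tends to $2\pi s$ as $\lambda\to\infty$.
\end{itemize}

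\subsection{One Poisson process for all intensities}

From now on $\Zcal$ is a Poisson process of intensity one on $\R^2$, whose points are independently black with probability $p$ and white otherwise. We discard the null event that $\Zcal$ is empty or not locally finite. For $0<\lambda\le\infty$, a location $y\in\R^2$ is \emph{$\lambda$-black} if some $d_\lambda$-nearest point of $\Zcal$ to $y$ is black. A set or path is $\lambda$-black if all its points are.

For $\lambda=\infty$ this is Euclidean Voronoi percolation. For $\lambda<\infty$, the image $\Phi_\lambda(\Zcal)$ is a Poisson process of intensity $\lambda$ on $\Hyp^2$, and multiplying a metric by a constant does not affect Voronoi cells. So the $\lambda$-black set is precisely the union of the black cells of the hyperbolic model with parameters $\lambda,p$, viewed in the chart $\Phi_\lambda$.

\subsection{Ingredients from Euclidean Voronoi percolation}

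An event is \emph{increasing} if it is preserved by adding black points and by deleting white points. Let $C_o$ be the connected component of $o$ in the $\infty$-black set (empty if $o$ is not $\infty$-black). We quote two results from~\cite{BR}; see Theorem 2 and Section 3.1 of the arXiv version.

\begin{proposition}[Bollob\'as and Riordan]\label{prop:BR}
\hfill
\begin{itemize}
\item[{\bf (i)}] For each $p<1/2$ there is a $c>0$ such that $\Prob(\diam C_o\ge n)\le e^{-cn}$ for all $n\ge1$.
\item[{\bf (ii)}] If $E$ and $F$ are increasing events, then $\Prob(E\cap F)\ge\Prob(E)\Prob(F)$.
\end{itemize}
\end{proposition}

\section{Proofs}

Fix $0<p<1/2$, and let $r\ge2$ be an integer. A \emph{continuum} is a nonempty, compact, connected set. For $0<\lambda\le\infty$, we call $x\in\R^2$ \emph{$\lambda$-bad} if
\begin{itemize}
\item $B_\lambda(x,r)$ contains no point of $\Zcal$, or
\item $B_\lambda(x,r)$ contains a $\lambda$-black continuum that meets both $B_\lambda(x,1)$ and $\partial B_\lambda(x,r)$.
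\end{itemize}
By invariance under isometries, the probability $q_\lambda(r)$ of this event is the same for all $x$.

The first alternative is included to make the event local. If it fails, then by the triangle inequality
\begin{equation}\label{eq:local}
\text{for every $y\in B_\lambda(x,r)$, all $d_\lambda$-nearest points of $\Zcal$ to $y$ lie in $B_\lambda(x,3r)$.}
\end{equation}
Thus the coloured points in $B_\lambda(x,3r)$ determine whether $x$ is $\lambda$-bad.

\subsection{Bad points are rare in the Euclidean plane}

\begin{lemma}\label{lem:euclid}
We have $r\,q_\infty(r)\to0$ as $r\to\infty$.
\end{lemma}

\begin{proof}
Let $E$ be the event that the second alternative holds for $x=o$ and $\lambda=\infty$, and let $F$ be the event that $B_\infty(o,1)$ is $\infty$-black. We have $\Prob(F)>0$, since $F$ occurs whenever $B_\infty(o,1)$ contains a black point of $\Zcal$ and $B_\infty(o,3)$ contains no white one. Both events are increasing, and together they imply $\diam C_o\ge r$. Proposition~\ref{prop:BR} now gives
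\[
q_\infty(r)\le e^{-\pi r^2}+\Prob(E)\le e^{-\pi r^2}+e^{-cr}/\Prob(F),
\]
and $\Prob(F)$ does not depend on $r$.
\end{proof}

\subsection{Badness passes to the limit}

\begin{lemma}\label{lem:limit}
For each fixed $r$, we have $\displaystyle\limsup_{\lambda\to\infty}q_\lambda(r)\le q_\infty(r)$.
\end{lemma}

\begin{proof}
By Fatou's lemma it is enough to prove a deterministic statement: if $o$ is $\lambda_n$-bad along some sequence $\lambda_n\to\infty$, then $o$ is $\infty$-bad. We may assume that $B_\infty(o,r)$ contains a point of $\Zcal$. By {\bf (b)}, so does every $B_{\lambda_n}(o,r)$. Hence there are $\lambda_n$-black continua $K_n\subseteq B_{\lambda_n}(o,r)$ that meet $B_{\lambda_n}(o,1)$ and $\partial B_{\lambda_n}(o,r)$.

The subcontinua of a compact metric space form a compact space under the Hausdorff distance (see~\cite[Chapter IV]{Nadler}). After passing to a subsequence, the $K_n$ therefore converge to a continuum $K$. By {\bf (b)}, $K$ lies in $B_\infty(o,r)$ and meets both $B_\infty(o,1)$ and $\partial B_\infty(o,r)$.

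To see that $K$ is $\infty$-black, take $y\in K$ and $y_n\in K_n$ with $y_n\to y$. There are black points $z_n\in\Zcal$ with
\[
d_{\lambda_n}(y_n,z_n)\le d_{\lambda_n}(y_n,z)\qquad\text{for all }z\in\Zcal.
\]
By~\eqref{eq:local} and {\bf (b)}, the $z_n$ stay in a bounded set, so one black point $z^*$ occurs infinitely often among them. Taking the limit along these indices and using {\bf (a)}, we get $\norm{y-z^*}\le\norm{y-z}$ for all $z\in\Zcal$. So $y$ is $\infty$-black.
\end{proof}

\subsection{Proof of the main result}

\begin{proofof}{Theorem~\ref{thm:main}}
We have $p_c(\lambda)<1/2$ by~\cite{BS01}. As percolation is monotone in $p$, it remains to show that for our arbitrary $p\in(0,1/2)$ and all large $\lambda$, there is almost surely no infinite black cluster.

By Lemma~\ref{lem:euclid} we can fix $r\ge 2$ with $50r\,q_\infty(r)<1/2$. For all large $\lambda$, Lemma~\ref{lem:limit} gives $50r\,q_\lambda(r)<1/2$, and by {\bf (c)} the $d_\lambda$-circles of radius $7r$ are shorter than $50r$. We fix such a $\lambda$ and drop it from the notation. For each $x$, choose a deterministic set $N(x)$ of $50r$ equally spaced points on $\partial B(x,7r)$. Every point of this circle is then within distance $1$ of $N(x)$. We will show that for all $x_0\in\R^2$ and $n\ge1$,
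\begin{equation}\label{eq:decay}
\Prob\bigl(\text{some black path starts in $B(x_0,1)$ and ends outside $B(x_0,7rn)$}\bigr)\le2^{-n}.
\end{equation}

Let $\gamma$ be such a path. We construct points $x_1,\dots,x_n$ in turn. Suppose that $i<n$, that $d(x_0,x_i)\le7ri$, and that $\gamma$ visits $B(x_i,1)$; this is so for $i=0$. Then $\gamma$ ends outside $B(x_i,7r)$, and in particular $x_i$ is bad. Let $t_i$ be the \emph{last} time at which $\gamma$ is in $B(x_i,7r)$. Since $\gamma(t_i)\in\partial B(x_i,7r)$, we can choose $x_{i+1}\in N(x_i)$ within distance $1$ of $\gamma(t_i)$, and continue.

As $\gamma(t_i)\in B(x_{i+1},1)$, the times $t_i$ are nondecreasing. From time $t_i$ onwards, $\gamma$ stays at distance at least $7r$ from $x_i$. So for $i<j$ we have
\[
d(x_i,x_j)\ge d\bigl(x_i,\gamma(t_{j-1})\bigr)-1\ge7r-1>6r.
\]
We have found bad points $x_0,\dots,x_{n-1}$ such that $x_{i+1}\in N(x_i)$ and the disks $B(x_i,3r)$ are pairwise disjoint. Given $x_0$, there are at most $(50r)^{n-1}$ sequences with the last two properties. For each of them, the events that $x_i$ is bad are determined by disjoint disks, and so are independent. The probability in~\eqref{eq:decay} is thus at most $(50r)^{n-1}q(r)^n\le2^{-n}$, as claimed.

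Finally, an infinite black cluster is unbounded because $\Zcal$ is locally finite, and it is path connected because cells are geodesically convex. It also meets $B(x_0,1)$ for some $x_0\in\mathbb Q^2$. Letting $n\to\infty$ in~\eqref{eq:decay} for each of these countably many $x_0$, we conclude that almost surely no such cluster exists.
\end{proofof}

\noindent
{\bf Remark.} We took the upper bound from~\cite{BS01}, as is done in~\cite{HM}. Peierls' argument makes even this citation unnecessary. Let $p\in(1/2,1)$ and let $\lambda$ be large, so that~\eqref{eq:decay} holds for white paths. Let $y_k$ be the point at distance $k$ from $o$ on a fixed geodesic ray. A closed curve surrounding $B(o,m)$ meets $B(y_k,1)$ for some $k\ge m$. It also meets the opposite ray, and hence leaves $B(y_k,k)$. So a white curve of this kind exists with probability at most $\sum_{k\ge m}2^{-\lfloor k/(7r)\rfloor}$, which is less than $1$ for large $m$. On the other hand, the cells almost surely form a locally finite family of compact polygons. If all black clusters are finite, then the cells meeting $B(o,m)$ and the black clusters touching these cells form a connected union of finitely many polygons. Every other cell touching this union is white, so its outer boundary is a white closed curve surrounding $B(o,m)$. Hence $p_c(\lambda)\le p$.

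\end{document}
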